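\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\BL}{\operatorname{\mathbf{BL}}}
\newcommand{\bss}{\boldsymbol{\sigma}}
\newcommand{\bsp}{\boldsymbol{p}}
\newcommand{\ds}{\mathrm{d}\sigma}
\newcommand{\wrt}[1]{\,\mathrm{d}#1}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Brascamp--Lieb inequalities and entropy]{The Brascamp--Lieb inequality on compact Lie groups \\ via a monotonicity formula}
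\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cowling, Li and Liang showed that the Brascamp--Lieb constant of a datum of compact Lie groups is finite precisely when codimension conditions hold for the closed connected normal subgroups, and that it is then a maximum over the open subgroups.
We give a short, self-contained proof.
We penalise the entropy of each quotient group by $t$ times its dimension; the codimension conditions then say that an explicit piecewise affine function of $t$ is nondecreasing.
Comparing its values at $0$ and at infinity reduces the problem to the finite group of components.
No induction, interpolation or structure theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Brascamp--Lieb inequalities \cite{BL76} bound the integral of a product of functions, each composed with a homomorphism, by a product of Lebesgue norms.
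Recently Cowling, Li and Liang \cite{CLL26} determined when such an inequality holds on a compact Lie group, and found the best constant.
The purpose of this paper is to give a simpler proof of their theorem.
We begin with the definitions and some history, and then state the results.

\begin{defn}
A \emph{Brascamp--Lieb datum} $(G,\bss,\bsp)$ consists of continuous homomorphisms $\sigma_j\colon G\to G_j$ of locally compact groups, each group having a fixed Haar measure $|\cdot|$, and indices $p_j\in[1,\infty]$, where $1\leq j\leq J$.
Its \emph{Brascamp--Lieb constant} $\BL(G,\bss,\bsp)$ is the least $C\in[0,\infty]$ such that
\begin{equation}\label{eq:BL}
\biggl|\int_G\prod_j f_j(\sigma_j(x))\wrt x\biggr|\leq C\prod_j\|f_j\|_{L^{p_j}(G_j)}
\qquad\forall f_j\in C_c(G_j).
\end{equation}
\end{defn}

Throughout, $c_j\coloneqq 1/p_j$ and $0^0\coloneqq1$.
The identity component of a Lie group $G$ is $G_e$, and its Lie algebra is $\Lie g$.

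On \emph{euclidean spaces}, Bennett, Carbery, Christ and Tao \cite{BCCT08,BCCT10} characterised the finiteness of the constant by dimension conditions.
In \cite{BCCT10} they also treated \emph{finitely generated abelian groups}, where the constant was computed by Christ, Demmel, Knight, Scanlon and Yelick \cite{CDKSY} and Christ \cite{Chr13}.
Bennett and Jeong \cite{BJ22} settled the cases of \emph{compact abelian Lie groups} and of \emph{finite groups}.

The proof in \cite{CLL26} for \emph{compact Lie groups} follows the scheme of \cite{BCCT10}.
It passes to connected groups, and uses multilinear interpolation to reach an extreme point of the polytope of admissible indices.
There it either factors the inequality through a critical normal subgroup or removes an index equal to $1$ or $\infty$.
This leads to a double induction, which relies on the structure of compact Lie algebras, and the constant is then obtained by quoting the result for finite groups.
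The streamlined entropy proof of the discrete inequality for vector spaces in \cite[Section 6]{BCDZ25} is also a double induction through critical subspaces.

Our main theorem contains Theorems C and E of \cite{CLL26}.
The datum need not be canonical in the sense of that paper, and the $\sigma_j$ need not be open or surjective.

\begin{thmA}
Let $(G,\bss,\bsp)$ be a Brascamp--Lieb datum of compact Lie groups.
The following are equivalent:
\begin{enumerate}
\item[(i)] $\BL(G,\bss,\bsp)$ is finite;
\item[(ii)] for every linear subspace $\Lie h$ of $\Lie g$,
\begin{equation}\label{eq:codim-alg}
\sum_j c_j\bigl(\dim\Lie g_j-\dim\ds_j(\Lie h)\bigr)\leq\dim\Lie g-\dim\Lie h;
\end{equation}
\item[(iii)] inequality \eqref{eq:codim-alg} holds for every ideal $\Lie h$ of $\Lie g$;
\item[(iv)] for every closed connected normal subgroup $N$ of $G$,
\begin{equation}\label{eq:codim-gp}
\sum_j c_j\bigl(\dim G_j-\dim\sigma_j(N)\bigr)\leq\dim G-\dim N.
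\end{equation}
\end{enumerate}
When these conditions hold,
\begin{equation}\label{eq:constant}
\BL(G,\bss,\bsp)=\max_{H}\frac{|H|}{\prod_j|\sigma_j(H)|^{c_j}}\,,
\end{equation}
where $H$ runs over the open subgroups of $G$.
In particular, the constant is then $1$ if all Haar measures have mass $1$ and all $G_j$ are connected (as they are if $G$ is connected and the $\sigma_j$ are surjective).
\end{thmA}

Theorems B and D of \cite{CLL26} become corollaries.
We write $G'$ for the closed subgroup generated by the commutators in $G$, and $Z(G)$ for the centre of $G$.

\begin{thmB}
Let $(G,\bss,\bsp)$ be a Brascamp--Lieb datum of compact Lie groups.
\begin{enumerate}
\item[(a)] Its constant is finite if and only if that of the restricted datum $G_e\to(G_j)_e$ is finite.
\item[(b)] If the $\sigma_j$ are surjective, its constant is finite if and only if those of both restricted data $G'\to G_j'$ and $Z(G)_e\to Z(G_j)_e$ are finite.
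\end{enumerate}
\end{thmB}

For completeness, we also note that the linearisation theorem for homogeneous groups \cite[Theorem A]{CLL26} is a change of variables, and does not require dilations.
We do not revisit the separate result on Heisenberg-like groups in that paper.

\begin{thmC}
Let $(G,\bss,\bsp)$ be a Brascamp--Lieb datum of connected, simply connected nilpotent Lie groups, whose Haar measures are the images under $\exp$ of the Lebesgue measures on their Lie algebras.
Then $\BL(G,\bss,\bsp)=\BL(\Lie g,\mathrm{d}\bss,\bsp)$.
\end{thmC}

The heart of the paper is Proposition \ref{prop:mono}, a monotonicity formula that treats all admissible indices and all compact Lie groups at once, and takes the place of the inductive scheme above.
We have not found it in the literature, but the ideas around it have well known sources.
The passage from \eqref{eq:BL} to an entropy inequality is the duality of Carlen and Cordero-Erausquin \cite{CC09}, and submodularity is the standard route to inequalities of Shearer type (see \cite{MT10}).
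Optimising a submodular function penalised by a multiple of a modular function is the basis of the theory of principal partitions \cite{Fuj09}, and is another form of the Harder--Narasimhan slope formalism (see \cite[Section 1.3]{BS21}).
The resulting chain of subgroups, which we do not need to construct, is analogous to the flag of eigenspaces used to estimate gaussian inputs in \cite{BCCT08}.
Finally, Lemma \ref{lem:finite} on finite groups is the entropy form of a result of \cite{Chr13,BJ22}.
Its proof, which we include, is the argument of \cite{BJ22} based on Ball's convolution inequality \cite[Lemma 6.1]{BCCT08}, recast as an entropy doubling argument in the manner of \cite{GN14,LN24}.

The paper is organised as follows.
Section \ref{sec:prelim} collects elementary facts about entropy.
Section \ref{sec:entropy} proves the monotonicity formula and the lemma on finite groups.
Theorems A and B are proved in Section \ref{sec:compact}, and Theorem C in Section \ref{sec:nilpotent}.

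\section{Preliminaries}\label{sec:prelim}

In this section and the next, $G$ is a compact Lie group, and Haar measures have mass $1$.

\subsection{Normal subgroups and averages}
Let $\cL$ be the set of all closed normal subgroups of $G$, connected or not.
It is closed under intersections and products.
Write $\codim N$ for $\dim G-\dim N$; thus $\codim N=0$ if and only if $N\supseteq G_e$.
Since $LM/M\simeq L/(L\cap M)$,
\begin{equation}\label{eq:modular}
\codim L+\codim M=\codim(L\cap M)+\codim(LM)
\qquad\forall L,M\in\cL.
\end{equation}

For $N\in\cL$, let $P_Nf(x)\coloneqq\int_Nf(xy)\wrt y$.
Then $P_N$ is the orthogonal projection of $L^2(G)$ onto the \emph{$N$-invariant} functions, that is, those that are constant on the cosets of $N$.
By normality, $P_N$ commutes with translations.
Hence any two of these projections commute, and $P_MP_L=P_{LM}$.

\subsection{Relative entropy}
By a \emph{density} we mean a strictly positive continuous function on $G$ with integral $1$.
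For a density $f$ and $N\in\cL$, define
\[
D_N(f)\coloneqq\int_G f\log P_Nf=\int_G P_Nf\log P_Nf,
\qquad
D(f)\coloneqq D_{\{e\}}(f)=\int_Gf\log f .
\]
The following facts are standard.

\begin{lem}\label{lem:entropy}
Let $f$ be a density and $L,M,N\in\cL$.
Then
\begin{equation}\label{eq:gibbs}
\int_Gf\log g\leq D_N(f)
\qquad\text{for every $N$-invariant density $g$}.
\end{equation}
Consequently, $0\leq D_M(f)\leq D_L(f)$ whenever $L\subseteq M$, and in general
\begin{equation}\label{eq:super}
D_L(f)+D_M(f)\leq D_{L\cap M}(f)+D_{LM}(f).
\end{equation}
\end{lem}

\begin{proof}
Since $\log(g/P_Nf)$ is $N$-invariant and $\log u\leq u-1$,
\[
\int_Gf\log g-D_N(f)=\int_GP_Nf\,\log\frac{g}{P_Nf}\leq\int_G(g-P_Nf)=0 .
\]
The choices $(N,g)=(M,1)$ and $(N,g)=(L,P_Mf)$ give the second assertion.
For the third, take $N=L\cap M$ and $g=(P_Lf)(P_Mf)/P_{LM}f$.
This $N$-invariant function is a density, because $P_Mg=(P_MP_Lf)(P_Mf)/P_{LM}f=P_Mf$.
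\end{proof}

\subsection{Shannon entropy}
We write $\Ent(X)$ for the Shannon entropy of a random variable with finitely many values.
We use the chain rule $\Ent(Y,Z)=\Ent(Z)+\Ent(Y\mid Z)$, the inequality $\Ent(Y\mid Z)\leq\Ent(Y\mid u(Z))$ for any function $u$, and the fact that $\Ent(Z\mid Y)\leq\Ent(Z)$, with equality only when $Y$ and $Z$ are independent (see \cite[Chapter 2]{CT06}).

\section{Two entropy inequalities}\label{sec:entropy}

We show first that, under the codimension conditions, averaging over $G_e$ can only increase the entropy functional that governs \eqref{eq:BL}.

\begin{prop}\label{prop:mono}
Suppose that $K_1,\dots,K_J\in\cL$ and $c_1,\dots,c_J\geq0$ satisfy
\begin{equation}\label{eq:hyp}
\sum_{j=1}^Jc_j\codim(K_jM)\leq\codim M\qquad\forall M\in\cL .
\end{equation}
Then, for every density $f$,
\begin{equation}\label{eq:mono}
\sum_{j=1}^Jc_jD_{K_j}(f)-D(f)\leq\sum_{j=1}^Jc_jD_{K_jG_e}(f)-D_{G_e}(f).
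\end{equation}
\end{prop}

\begin{proof}
Put $K_0=\{e\}$.
For $t\geq0$ and $0\leq j\leq J$, define
\[
F_t(N)\coloneqq D_N(f)-t\codim N,
\qquad
\phi_j(t)\coloneqq\sup\{F_t(N):N\in\cL,\ N\supseteq K_j\}.
\]
As $D_N(f)$ decreases with $N$, we have $\phi_j(0)=D_{K_j}(f)$.
If $t\geq D(f)$, then $F_t(N)\leq0$ unless $N\supseteq G_e$, and so $\phi_j(t)=D_{K_jG_e}(f)$.
It therefore suffices to show that
\[
\Psi\coloneqq\sum_{j=1}^Jc_j\phi_j-\phi_0\quad\text{is nondecreasing}.
\]

By grouping the subgroups according to their codimension, we see that $\phi_j$ is the maximum of finitely many affine functions $t\mapsto a_{j,k}-kt$, one for each codimension $k$ that occurs.
In particular, $\Psi$ is continuous and piecewise affine.
Fix $t>0$ outside the finite set where two of the lines belonging to the same $\phi_j$ cross.
For each $j$, one line then lies strictly above the others at $t$, so there exists $\varepsilon>0$ such that, for $0\leq j\leq J$,
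\begin{equation}\label{eq:slope}
N\supseteq K_j\quad\text{and}\quad F_t(N)>\phi_j(t)-2\varepsilon
\quad\Longrightarrow\quad
\phi_j'(t)=-\codim N .
\end{equation}
Choose $M\in\cL$ such that $F_t(M)>\phi_0(t)-\varepsilon$ and, for $j\geq1$, choose $L_j\in\cL$ containing $K_j$ such that $F_t(L_j)>\phi_j(t)-\varepsilon$.
By \eqref{eq:modular} and \eqref{eq:super}, and since $F_t(L_j\cap M)\leq\phi_0(t)$,
\[
F_t(L_jM)\geq F_t(L_j)+F_t(M)-F_t(L_j\cap M)>\phi_j(t)-2\varepsilon .
\]
We apply \eqref{eq:slope} to $M$ and to each $L_jM$, and conclude from \eqref{eq:hyp} that
\[
\Psi'(t)=\codim M-\sum_{j=1}^Jc_j\codim(L_jM)
\geq\codim M-\sum_{j=1}^Jc_j\codim(K_jM)\geq0 .\qedhere
\]
\end{proof}

The right hand side of \eqref{eq:mono} involves only the finite group $G/G_e$, and the next lemma maximises it.

\begin{lem}\label{lem:finite}
Let $\pi_j\colon\Gamma\to\Gamma_j$ be homomorphisms of finite groups, and let $c_j\geq0$.
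Among all $\Gamma$-valued random variables $X$, the quantity
\[
\Theta(X)\coloneqq\Ent(X)-\sum_jc_j\Ent(\pi_jX)
\]
is maximised by one that is uniformly distributed on a subgroup of $\Gamma$.
\end{lem}

\begin{proof}
By compactness, $\Theta$ attains its maximum $m$, and we may choose a maximiser $X$ of greatest entropy.
After a translation, we may suppose that its support $S$ contains $e$.
Let $Y$ be an independent copy of $X$, and let $Z=XY$.
For any homomorphism $\pi$ on $\Gamma$, the pairs $(\pi X,\pi Y)$ and $(\pi Y,\pi Z)$ determine each other, so
\[
2\Ent(\pi X)=\Ent(\pi Z)+\Ent(\pi Y\mid\pi Z)\geq\Ent(\pi Z)+\Ent(\pi Y\mid Z),
\]
with equality when $\pi$ is the identity.
Hence
\[
2m\leq\Theta(Z)+\sum_z\Prob(Z=z)\,\Theta(Y\mid Z=z)\leq\Theta(Z)+m .
\]
Thus $Z$ is a maximiser, so $\Ent(Z)\leq\Ent(X)=\Ent(Z\mid Y)$, and $Z$ is independent of $Y$.
This means that $Xy$ has the same law for all $y\in S$, namely that of $Xe$.
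The law of $X$ is therefore invariant under right translation by the subgroup generated by $S$.
As it is supported in this subgroup, it is uniform on it.
\end{proof}

\section{The Brascamp--Lieb constant on compact Lie groups}\label{sec:compact}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem A]
Clearly (ii) implies (iii), and (iii) implies (iv).

\emph{Suppose that} (i) \emph{holds}.
Let $E$ be a compact subset of $G$.
By letting $f_j$ decrease to the indicator function of $\sigma_j(E)$ in \eqref{eq:BL}, with $0\leq f_j\leq1$, we obtain
\begin{equation}\label{eq:sets}
|E|\leq\BL(G,\bss,\bsp)\prod_j|\sigma_j(E)|^{c_j}.
\end{equation}
Taking $E$ to be an open subgroup gives the inequality $\geq$ in \eqref{eq:constant}.

To prove (ii), we use tubes, as in \cite{CLL26}, but in exponential coordinates.
Fix norms on the Lie algebras and a closed ball $B$ about $0$ in $\Lie g$, on a neighbourhood of which $\exp$ is a diffeomorphism.
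Given a subspace $\Lie h$ and $0<r<1$, let $A_r$ be the set of points of $B$ at distance at most $r$ from $\Lie h$, and let $E_r=\exp(A_r)$.
Then $\sigma_j(E_r)=\exp(\ds_j(A_r))$, and $\ds_j(A_r)$ lies in a fixed bounded set and within distance $O(r)$ of $\ds_j(\Lie h)$.
Since $\exp$ is smooth,
\[
|E_r|\gtrsim r^{\dim\Lie g-\dim\Lie h}
\qquad\text{and}\qquad
|\sigma_j(E_r)|\lesssim r^{\dim\Lie g_j-\dim\ds_j(\Lie h)} .
\]
Letting $r\to0$ in \eqref{eq:sets} yields \eqref{eq:codim-alg}.

\emph{Suppose that} (iv) \emph{holds}.
We prove the inequality $\leq$ in \eqref{eq:constant}.
This gives (i), as $G$ has finitely many open subgroups.

We may discard each $j$ for which $c_j=0$, by bounding $|f_j|$ by its supremum.
For the remaining $j$, condition \eqref{eq:codim-gp} with $N=G_e$ shows that $\sigma_j(G)$ is open in $G_j$, so we may replace $G_j$ by $\sigma_j(G)$.
The two sides of \eqref{eq:constant} scale in the same way with the Haar measures, so we may give these mass $1$.
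Now $\sigma_j$ identifies $G_j$ and its measure with $G/K_j$, where $K_j=\ker\sigma_j$.
For $M\in\cL$, the subgroup $M_e$ is closed, connected and normal in $G$, and
\[
\codim(K_jM)=\dim G_j-\dim\sigma_j(M_e).
\]
Thus (iv) gives \eqref{eq:hyp}.

In \eqref{eq:BL}, it suffices to consider strictly positive continuous $f_j$ such that $\|f_j\|_{L^{p_j}(G_j)}=1$.
Then $g_j\coloneqq(f_j\circ\sigma_j)^{p_j}$ is a $K_j$-invariant density.
Let $I$ be the integral in \eqref{eq:BL}, and let $f$ be the density $I^{-1}\prod_jg_j^{c_j}$.
By \eqref{eq:gibbs} and Proposition \ref{prop:mono},
\begin{align*}
\log I=\sum_jc_j\int_Gf\log g_j-D(f)
&\leq\sum_jc_jD_{K_j}(f)-D(f)\\
&\leq\sum_jc_jD_{K_jG_e}(f)-D_{G_e}(f).
\end{align*}
Let $\Gamma=G/G_e$ and $\Gamma_j=G/K_jG_e$, let $\pi_j\colon\Gamma\to\Gamma_j$ be the quotient map, and let $X$ be the image in $\Gamma$ of a random point of $G$ with density $f$.
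Then
\[
D_{G_e}(f)=\log\#\Gamma-\Ent(X)
\qquad\text{and}\qquad
D_{K_jG_e}(f)=\log\#\Gamma_j-\Ent(\pi_jX).
\]
By Lemma \ref{lem:finite}, there is a subgroup $\Lambda$ of $\Gamma$ such that
\[
\log I\leq\log\frac{\#\Lambda}{\#\Gamma}-\sum_jc_j\log\frac{\#\pi_j(\Lambda)}{\#\Gamma_j}
=\log|H|-\sum_jc_j\log|\sigma_j(H)|,
\]
where $H$ is the preimage of $\Lambda$ in $G$, an open subgroup.
This proves (i) and \eqref{eq:constant}.

Finally, if all $G_j$ are connected, then $\sigma_j(H)=G_j$ whenever $H$ is open and $c_j>0$.
For Haar measures of mass $1$, the maximum in \eqref{eq:constant} is therefore $|G|=1$.
\end{proof}

\begin{rem}
When $G$ is disconnected, $G_e$ may have many more closed connected normal subgroups than $G$.
For instance, if $\mathbb Z/4\mathbb Z$ acts on $\mathbb T^2$ by quarter turns, then the only closed connected normal subgroups of $\mathbb T^2\rtimes\mathbb Z/4\mathbb Z$ are $\{e\}$ and $\mathbb T^2$.
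A proof that starts by passing to $G_e$ must therefore deduce (iv) for $G_e$ from (iv) for $G$.
This step does not arise above, as we only use subgroups that are normal in $G$.
\end{rem}

We now deduce the two reduction theorems.

\begin{proof}[Proof of Theorem B]
Part (a) is immediate, since condition (ii) of Theorem A involves only the Lie algebras.

For (b), let $\Lie a$ and $\Lie z$ be the Lie algebras of $G'$ and $Z(G)$, and let $Q$ be the average of $\Ad(x)$ over $x\in G$.
Then $Q$ is a projection of $\Lie g$ onto $\Lie z$, and its kernel is $\Lie a$.
Indeed, differentiating $\exp(tX)x\exp(-tX)x^{-1}$ and averaging shows that $X-QX\in\Lie a$ for all $X\in\Lie g$.
Also $\Lie a\cap\Lie z=\{0\}$, because $G'\cap Z(G)$ is finite: it acts by scalars of determinant $1$ on each irreducible summand of a faithful unitary representation of $G$.
The same holds for $G_j$, with the obvious notation.
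As $\sigma_j$ is surjective, $\ds_j\,Q=Q_j\,\ds_j$, whence $\ds_j(\Lie a)=\Lie a_j$ and $\ds_j(\Lie z)=\Lie z_j$.

Put $\Delta(\Lie h)=\dim\Lie h-\sum_jc_j\dim\ds_j(\Lie h)$.
For the datum on $G$ and the two restricted data, \eqref{eq:codim-alg} reads, respectively,
\[
\Delta(\Lie h)\leq\Delta(\Lie g),\qquad
\Delta(\Lie h_1)\leq\Delta(\Lie a),\qquad
\Delta(\Lie h_2)\leq\Delta(\Lie z),
\]
where $\Lie h_1\subseteq\Lie a$ and $\Lie h_2\subseteq\Lie z$.
Moreover, $\Delta(\Lie h_1\oplus\Lie h_2)=\Delta(\Lie h_1)+\Delta(\Lie h_2)$.
By taking $\Lie h=\Lie h_1\oplus\Lie z$ and $\Lie h=\Lie a\oplus\Lie h_2$, we see that (ii) for $G$ implies (ii) for both restricted data.
Conversely, the Lie algebra of a closed normal subgroup of $G$ is $Q$-invariant, and so is of the form $\Lie h_1\oplus\Lie h_2$.
Hence (ii) for both restricted data implies (iv) for $G$.
\end{proof}

\section{The Brascamp--Lieb constant on nilpotent Lie groups}\label{sec:nilpotent}

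On a connected, simply connected nilpotent Lie group, and in particular on a homogeneous group, $\exp$ is a diffeomorphism that carries Lebesgue measure to a Haar measure (see \cite[Chapter 1]{FS82}).

\begin{proof}[Proof of Theorem C]
The map $f_j\mapsto f_j\circ\exp$ is a bijection from $C_c(G_j)$ to $C_c(\Lie g_j)$ that preserves the $L^{p_j}$ norm.
Since $\sigma_j\circ\exp=\exp\circ\,\ds_j$,
\[
\int_G\prod_jf_j(\sigma_j(x))\wrt x=\int_{\Lie g}\prod_j(f_j\circ\exp)(\ds_j(X))\wrt X .
\]
The two Brascamp--Lieb inequalities are therefore the same.
\end{proof}

\end{document}
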